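# A double-counting proof of the Abdesselam–Anderson formula for colored planar maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam and Anderson expressed the number of colored planar maps with prescribed stars as the trace of an explicit polynomial in free semicircular variables. We prove their formula, in full generality, by exchanging two finite sums. The trace expands as a sum over planar maps with a marked spanning tree. Each term is the probability that the marked tree is the heaviest spanning tree for random edge weights, so each map contributes exactly 1. The proof is self-contained and uses no random matrices, cumulants or limits.

## 1. Introduction

**Previous work.** The formula is the main theorem of Abdesselam and Anderson [1, Theorem 2.3.5]. Theirs is the only proof I know of. It has four stages:

1. 't Hooft's theorem [13] writes the number of maps as a large-$N$ limit of joint cumulants of traces of GUE matrices.
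2. The Brydges–Kennedy–Abdesselam–Rivasseau (BKAR) forest formula [3, 5], Möbius inversion and the heat equation give a tree expansion of Gaussian cumulants.
3. An entrywise calculation applies the resulting differential operators to a product of traces.
4. Voiculescu's asymptotic freeness theorem [14] identifies the limit.

A short proof of the BKAR formula appears in [2]. Rivasseau and Wang [11, 12] studied the weights that this formula assigns to the spanning trees of a graph, and interpreted them through Kruskal's algorithm [6]. Parraud and Schnelli [10] obtained different semicircular formulas for map counts in every genus, again through random matrices.

**What is new.** We give a direct proof that needs none of the four stages. The new observation is identity (5) below. It identifies the terms of the Abdesselam–Anderson trace with planar maps carrying a spanning tree, weighted by a probability distribution on the spanning trees of each map.

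The proof rests on three elementary lemmas. They are known, and each is proved here from the definitions.

- Lemma 1 is the free Wick formula [8, Lecture 8]. Its proof is a version of Voiculescu's Fock space argument.
- Lemma 2 is the case of pairings of the permutation criterion for being noncrossing; see Biane [4].
- Lemma 3, and the idea of proving it by giving weights to the non-tree edges too, are due to Rivasseau and Wang [11, 12].

Splitting a map into a spanning tree and a pairing of the remaining half-edges goes back to Mullin [7] and Walsh and Lehman [15].

## 2. The theorem

Write $[n]=\{1,\dots,n\}$. Permutations are composed from right to left, and $c(\sigma)$ is the number of cycles of $\sigma$, fixed points included.

Fix $\theta\in S_n$ and a coloring $\gamma:[n]\to[n]$. Put $k=c(\theta)$, and fix a map $\nu:[n]\to[k]$ whose fibers are the cycles of $\theta$. Think of $a\in[n]$ as a half-edge of color $\gamma(a)$ at the vertex $\nu(a)$.

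**Maps.** A *matching* is a set $\mu$ of disjoint pairs $\{a,b\}\subset[n]$, each satisfying $\gamma(a)=\gamma(b)$. We identify it with the product of the transpositions $(a\,b)$. It is *perfect* if it covers $[n]$. Let $G(\mu)$ be the multigraph on $[k]$ with one edge joining $\nu(a)$ to $\nu(b)$ for each $\{a,b\}\in\mu$. The set of colored planar maps is

$$
\mathrm{Map}_0(\theta,\gamma)=\{\text{perfect matchings }\iota:\ G(\iota)\text{ is connected and } k+c(\theta\iota)=2+n/2\}.
$$

Connectedness of $G(\iota)$ says exactly that $\theta$ and $\iota$ generate a transitive group.

**Splicings.** A *splicing* is a matching $\tau$ such that $G(\tau)$ is a tree. For possibly empty strings $P$ and $Q$ we have

$$
(a\,P\,b\,Q)\,(a\,b)=(a\,Q)(b\,P),\qquad (a\,Q)(b\,P)\,(a\,b)=(a\,P\,b\,Q). \tag{1}
$$

So multiplying by $(a\,b)$ *cuts* a cycle in two if that cycle contains both $a$ and $b$. Otherwise it *joins* the cycles of $a$ and $b$.

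Multiply $\theta$ by the $k-1$ transpositions of a splicing $\tau$, one at a time. Each new edge links two different components of the forest built so far, so each step is a join. Hence $\theta\tau$ is an $n$-cycle.

**Weights.** Give the edges $e$ of a tree $T$ on $[k]$ independent weights $x_e$, uniform on $(0,1)$. Set $W_T(u,u)=1$, and for $u\ne v$ set

$$
W_T(u,v)=\min\{x_e:\ e\text{ lies on the path in }T\text{ from }u\text{ to }v\}. \tag{2}
$$

For $0<t<1$, the condition $W_T(u,v)>t$ is an equivalence relation, so its indicator matrix is positive semidefinite. Integrating over $t$ shows that $W_T$ is positive semidefinite. Let $\sqrt{W_T}$ be its positive semidefinite square root. For a splicing $\tau$, write $W_\tau=W_{G(\tau)}$.

**Semicircular variables.** Let $\mathcal A$ be a unital complex algebra with a linear functional $\varphi$ satisfying $\varphi(1)=1$. The $C^*$-probability space of [1] is an example. Let $z_\alpha\in\mathcal A$, for $\alpha\in[k]\times[n]$, be free standard semicircular variables. This means two things:

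- Each $z_\alpha$ has the moments of the density $\sqrt{4-t^2}/(2\pi)$ on $[-2,2]$.
- We have $\varphi(p_1(z_{\alpha_1})\cdots p_\ell(z_{\alpha_\ell}))=0$ whenever $\ell\geq1$, consecutive indices differ, and the polynomials $p_i$ satisfy $\varphi(p_i(z_{\alpha_i}))=0$.

For a splicing $\tau$, list its fixed points $a_1,\dots,a_r$ in the order in which they occur in the cycle $\theta\tau$, read from $1$. Put

$$
s^\tau_a=\sum_{v=1}^k\sqrt{W_\tau}\,(\nu(a),v)\,z_{(v,\gamma(a))},
\qquad
\mathrm{Arb}=\sum_{\text{splicings }\tau}\mathbf E\,\big[s^\tau_{a_1}\cdots s^\tau_{a_r}\big].
$$

The expectation is over the edge weights and is taken coefficient by coefficient. An empty product equals $1$.

> **Theorem** (Abdesselam–Anderson). For all $\theta$, $\gamma$ and $\nu$ as above,
> $$|\mathrm{Map}_0(\theta,\gamma)|=\varphi(\mathrm{Arb}).$$

This is the statement of [1] in lighter notation. The splicings with $G(\tau)=T$ form the set called $\mathrm{Splice}_T(\nu,\gamma)$ there, and (2) is the explicit form of the matrix called $\mathrm{wt}_T$. Grouping the splicings by their trees shows that $\mathrm{Arb}$ is the polynomial $\mathrm{Arb}_{\theta,\gamma,\nu}$ evaluated at the $z_\alpha$.

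## 3. Three lemmas

Two disjoint pairs *cross*, in a linear or cyclic order, if their elements alternate. A set of pairs is *noncrossing* if no two of them cross.

**Lemma 1.** *We have $\varphi(z_\alpha z_\beta)=\delta_{\alpha\beta}$. If $s_1,\dots,s_r$ are linear combinations of the $z_\alpha$, then*

$$
\varphi(s_1\cdots s_r)=\sum_{\rho}\ \prod_{\{p,q\}\in\rho}\varphi(s_ps_q),
$$

*where $\rho$ runs over the noncrossing partitions of $[r]$ into pairs.*

*Proof.* Define the Chebyshev polynomials by $U_0=1$, $U_1=t$ and $tU_j=U_{j+1}+U_{j-1}$. Then $U_j(2\cos y)=\sin((j+1)y)/\sin y$, so for $j\geq1$,

$$
\varphi(U_j(z_\alpha))=\frac2\pi\int_0^\pi\sin((j+1)y)\,\sin y\,dy=0.
$$

For a word $w=\alpha_1^{j_1}\cdots\alpha_\ell^{j_\ell}$, written in maximal runs of equal letters, put $U_w=U_{j_1}(z_{\alpha_1})\cdots U_{j_\ell}(z_{\alpha_\ell})$. Then $U_\emptyset=1$, and freeness gives $\varphi(U_w)=0$ for $w\ne\emptyset$. The recurrence gives

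$$
z_\alpha U_w=\begin{cases}U_{\alpha w}+U_{w'}&\text{if }w=\alpha w',\\ U_{\alpha w}&\text{if $w$ does not begin with }\alpha.\end{cases}
$$

View $w$ as a stack: $z_\alpha$ either pushes an $\alpha$ or pops an $\alpha$ from the top. Expanding $z_{\beta_1}\cdots z_{\beta_r}U_\emptyset$ from the right, we see that $\varphi(z_{\beta_1}\cdots z_{\beta_r})$ counts the sequences of such moves that start and end with the empty stack.

Pair each push with the pop that undoes it. By the usual bijection between balanced bracket sequences and noncrossing pairings, the count equals the number of noncrossing pairings of $[r]$ with $\beta_p=\beta_q$ for every pair $\{p,q\}$. This proves the lemma when each $s_i$ is one of the $z_\alpha$. The general case follows by multilinearity. ∎

**Lemma 2.** *Let $\sigma\in S_n$ be an $n$-cycle and let $\rho$ be a product of $m$ disjoint transpositions. Then $c(\sigma\rho)=m+1$ if and only if the pairs of $\rho$ are noncrossing in the cyclic order $\sigma$.*

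*Proof.* Multiply $\sigma$ by the transpositions of $\rho$ one at a time. They commute, so we may choose the order. By (1), $c(\sigma\rho)=m+1$ if and only if every step is a cut.

If two pairs cross, use them first. The first separates the two elements of the second, so the second step is a join.

Suppose no two pairs cross. When $\{a,b\}$ cuts a cycle $(a\,P\,b\,Q)$, both new cycles inherit its cyclic order, and each unused pair in the old cycle lies inside $P$ or inside $Q$. By induction, every unused pair always lies within a single cycle. So every step is a cut. ∎

**Lemma 3.** *Let $G$ be a connected multigraph on $[k]$, with loops allowed. For an edge $f$ with ends $u,v$, write $W_T(f)=W_T(u,v)$. Then*

$$
\sum_{\text{spanning trees }T\text{ of }G}\ \mathbf E\prod_{f\notin T}W_T(f)=1.
$$

*Here a spanning tree is a set of edges of $G$, so parallel edges are distinguished.*

*Proof.* Give all edges of $G$ independent uniform weights in $(0,1)$. Almost surely the weights are distinct. Call a spanning tree $T$ *good* if each edge $f\notin T$ is lighter than every edge on the path in $T$ joining the ends of $f$. For a loop this condition is empty.

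Given the weights on $T$, the conditions for the different edges $f$ are independent and have probabilities $W_T(f)$. So the summand is the probability that $T$ is good. It remains to show that exactly one tree is good.

A spanning tree of maximum total weight is good, since otherwise we could replace one of its edges by a heavier one.

Suppose $T\ne T'$ are both good. Let $f$ be the heaviest edge lying in exactly one of them, say $f\in T\setminus T'$. The path in $T'$ joining the ends of $f$ consists of heavier edges, which therefore also lie in $T$. Together with $f$ they form a cycle in $T$, a contradiction. ∎

## 4. Proof of the theorem

**Expand the trace.** Fix a splicing $\tau$ and its weights. Since $\varphi(z_\alpha z_\beta)=\delta_{\alpha\beta}$ and $\sqrt{W_\tau}$ is symmetric,

$$
\varphi(s_a^\tau s_b^\tau)=\mathbf 1\{\gamma(a)=\gamma(b)\}\;W_\tau(\nu(a),\nu(b)). \tag{3}
$$

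Lemma 1 therefore gives

$$
\varphi(\mathrm{Arb})=\sum_{\text{splicings }\tau}\ \sum_{\rho}\ \mathbf E\prod_{\{a,b\}\in\rho}W_\tau(\nu(a),\nu(b)), \tag{4}
$$

where $\rho$ runs over the matchings that cover exactly the fixed points of $\tau$ and are noncrossing in the cyclic order $\theta\tau$.

**Recognize the terms.** Ignore the noncrossing condition for a moment, and put $\iota=\tau\cup\rho$. Choosing $(\tau,\rho)$ is the same as choosing a perfect matching $\iota$ with $G(\iota)$ connected, together with a spanning tree $\tau$ of $G(\iota)$.

We have $\theta\iota=(\theta\tau)\rho$, and $\rho$ has $n/2-k+1$ pairs. By Lemma 2, $\rho$ is noncrossing if and only if $c(\theta\iota)=n/2-k+2$, that is, if and only if $\iota\in\mathrm{Map}_0(\theta,\gamma)$.

**Exchange the sums.** Thus (4) reads

$$
\varphi(\mathrm{Arb})=\sum_{\iota\in\mathrm{Map}_0(\theta,\gamma)}\ \ \sum_{\substack{\text{spanning trees}\\ \tau\text{ of }G(\iota)}}\ \mathbf E\prod_{f\in\iota\setminus\tau}W_\tau(f). \tag{5}
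$$

By Lemma 3, each inner sum equals $1$. ∎

The argument needs no separate cases. For $k=1$ the only splicing is the empty one. If $n$ is odd or $n<2k-2$, then (4) and (5) have no terms and both sides of the theorem vanish.

## 5. Complements

Nothing in this section is used above.

**Two examples.** If $k=2$, a map with $j$ edges between its two vertices appears $j$ times in (5), each time with weight $\int_0^1x^{j-1}\,dx=1/j$.

If $\theta=(1\,2)(3\,4)(5\,6)$ and $\gamma$ is constant, there are $8$ maps, all triangles. There are $24$ splicings, and each contributes $\mathbf E\min(x_1,x_2)=1/3$.

**The counting bound.** The main application in [1] is an upper bound on the number of maps. It can be read off from the bijection in Section 4. Let $n_1,\dots,n_k$ be the cycle lengths of $\theta$. Assume that $m=n/2-k+1$ is a nonnegative integer, since otherwise there are no maps.

Every map has at least one spanning tree. Every splicing admits at most $C_m=\frac1{m+1}\binom{2m}{m}$ noncrossing matchings $\rho$. For $k\geq2$, Cayley's formula gives $(k-2)!/\prod_i(d_i-1)!$ trees on $[k]$ with degrees $d_1,\dots,d_k$. Ignoring colors, the number of splicings is therefore

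$$
\sum_{\substack{1\le d_i\le n_i\\ \sum d_i=2k-2}}\frac{(k-2)!}{\prod_i(d_i-1)!}\prod_i\frac{n_i!}{(n_i-d_i)!}
=(k-2)!\binom{n-k}{k-2}\prod_i n_i ,
$$

by Vandermonde's identity. Hence

$$
|\mathrm{Map}_0(\theta,\gamma)|\le C_m\,\frac{(n-k)!}{(n-2k+2)!}\,\prod_i n_i .
$$

This also holds for $k=1$, where the right side is $C_m$. It is the bound on maps that follows from [1, Proposition 2.3.7], with $C_m$ in place of $4^m$. The right side is simply the number of uncolored planar maps with these stars and a marked spanning tree.

**The Gaussian cumulant identity.** Lemma 3 also yields the main technical result of [1], its Theorem 2.4.5, which our proof bypasses.

Let $f_1,\dots,f_k:\mathbb R^d\to\mathbb C$ be smooth, with all partial derivatives of at most exponential growth. Let $\zeta\in\mathbb R^d$ and $Z\in\mathbb R^{k\times d}$ have independent standard Gaussian entries, independent of the edge weights. Put

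$$
F(Y)=\prod_{v=1}^k f_v(Y_{v1},\dots,Y_{vd}),\qquad L_T=\prod_{\{u,v\}\in T}\ \sum_{j=1}^d\frac{\partial^2}{\partial Y_{uj}\,\partial Y_{vj}}.
$$

The identity states that the joint cumulant is

$$
\kappa(f_1(\zeta),\dots,f_k(\zeta))=\sum_{\text{trees }T\text{ on }[k]}\mathbf E\,(L_TF)\big(\sqrt{W_T}\,Z\big). \tag{6}
$$

*Proof.* The case $k=1$ is trivial, so let $k\geq2$. First take monomials $f_v(y)=\prod_{a:\,\nu(a)=v}y_{\gamma(a)}$, for arbitrary maps $\nu:[n]\to[k]$ and $\gamma:[n]\to[d]$.

The classical Wick formula writes a moment of centered Gaussian variables as a sum, over all pairings, of products of covariances. Sort the pairings by the components of their graphs and compare with the moment–cumulant relation. This shows that the left side of (6) counts the perfect matchings $\iota$ with $G(\iota)$ connected.

By the Leibniz rule, $L_TF$ is the sum, over splicings $\tau$ with $G(\tau)=T$, of the monomial $F$ with the factors covered by $\tau$ deleted. Given the weights, the remaining factors have the covariances (3). By Wick's formula, the right side of (6) is the double sum in (5), now taken over all perfect matchings $\iota$ with $G(\iota)$ connected. Lemma 3 proves (6) for monomials, and multilinearity extends it to polynomials.

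Given the weights, each row of $\sqrt{W_T}\,Z$ is a standard Gaussian vector. By Hölder's inequality, both sides of (6) are therefore bounded multilinear forms for the Gaussian Sobolev norm $\sum_{|\beta|\le k-1}\|\partial^\beta f(\zeta)\|_{L^k}$. The $f_v$ belong to this Sobolev space, and polynomials are dense in it [9, §1.5]. This proves (6). ∎
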